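\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nh}{\mathbf{N}_h}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[A short proof of a weak type $(1,1)$ inequality]
{A short proof of the weak type $(1,1)$ inequality for discrete rough maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mirek's theorem that the maximal function along
$\{\lfloor h(m)\rfloor\}$ is of weak type $(1,1)$ on $\Z$, where $h$ is a smooth
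regularly varying function of index $c$. The proof works for $1<c<4/3$. The original
range was $1<c<30/29$, and the range $1<c<7/6$ was known for $h(u)=u^c$. The only
results we quote in the proof of the weak type bound are the Hardy--Littlewood maximal
inequality and van der Corput's second derivative test.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Urban and Zienkiewicz \cite{UZ} discovered that the maximal function along the sequence
$\lfloor m^c\rfloor$ is of weak type $(1,1)$ when $1<c<1.001$, although this sequence has
Banach density zero. For $c=2$ the inequality is false \cite{BM}. Mirek \cite{M} extended
the positive result to $1<c<30/29$ and to a class of regularly varying functions in place
of $m^c$. See \cite{D} for related thin sets, and \cite{Tr} for the case $c=1$, which we
do not consider. For pure powers, Krause and Sun \cite{KS} reached $1<c<7/6$ and also
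proved jump, variation and oscillation inequalities. Their range is quoted as the best
known one in the recent paper \cite{BCK}. Random and algebraic examples can be found in
\cite{L}, \cite{C2} and \cite{BCK}.

Our purpose is to give a simpler proof of the main theorem of \cite{M}. We work with the
class of functions introduced there.

\begin{defn}\label{def:F}
For $c\in(1,2)$, a function $h:[x_0,\infty)\to[1,\infty)$, where $x_0\ge1$, belongs to
$\mathcal F_c$ if it is of class $\mathcal C^3$, has $h'>0$ and $h''>0$, and can be
written as
\[
 h(u)=C_h\,u^c\exp\Big(\int_{x_0}^u\frac{\vt(t)}{t}\,dt\Big),
\]
with $C_h>0$ and a real function $\vt\in\mathcal C^3([x_0,\infty))$ such that
$u^j\vt^{(j)}(u)\to0$ as $u\to\infty$ for $j=0,1,2,3$.
\end{defn}

Typical members are $u^c$ and constant multiples of $u^c\log^Au$, with $A\in\R$ and $x_0$
large. Given $h\in\mathcal F_c$, put $\Nh=\{\lfloor h(m)\rfloor: m\in\N,\ m\ge x_0\}$ and
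\[
 \mathcal M_hf(n)=\sup_{X}\frac1{|\Nh\cap[1,X]|}\sum_{y\in\Nh\cap[1,X]}|f(n-y)|,
 \qquad n\in\Z,
\]
where $X$ runs over the integers for which $\Nh\cap[1,X]\ne\emptyset$. We write
$A\lesssim B$ if $A\le CB$ with a constant $C>0$ depending only on $h$, and $A\simeq B$ if
$A\lesssim B\lesssim A$. The symbol $|E|$ denotes cardinality for $E\subseteq\Z$ and
Lebesgue measure for other subsets of $\R$. Also, $e(u)=e^{2\pi iu}$, and $\|u\|$ is the
distance from $u$ to $\Z$.

\begin{thm}\label{thm:main}
Let $1<c<4/3$ and $h\in\mathcal F_c$. Then
\begin{equation}\label{eq:weak}
 |\{n\in\Z:\mathcal M_hf(n)>\lambda\}|\lesssim\lambda^{-1}\|f\|_{\ell^1(\Z)}
\end{equation}
for all $f\in\ell^1(\Z)$ and $\lambda>0$. Consequently, $\mathcal M_h$ is bounded on
$\ell^p(\Z)$ for every $p>1$.
\end{thm}

In \cite[Theorem 1.7]{M} the summand carries an extra factor $\eta(y/X)$ with
$0\le\eta\le1$, and the absolute value stands outside the sum. That maximal function is
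pointwise at most $\mathcal M_hf$, so Theorem \ref{thm:main} contains Mirek's theorem.

Let $\vp$ be the inverse of $h$. The proofs in \cite{M} and \cite{KS} rest on an asymptotic
formula for the autocorrelation of the averaging kernel. To obtain it, one expresses
$\one_{\Nh}$ through the sawtooth function and expands both factors in truncated Fourier
series. This leads to exponential sums with phases $q_1\vp(n)+q_2\vp(n+x)$, whose second
derivative may vanish. The main term is then shown to be Lipschitz and is paired with the
mean zero pieces of a Calder\'on--Zygmund decomposition.

We avoid these steps. Since the operator is positive, the exact kernel is not needed. At
scale $N$ we majorize it by a kernel $N^{-1}P(\vp(t))$ on the \emph{real line}, where $P$ is
a narrow periodic bump of mean one. The autocorrelation is now an integral. The
substitution $t=h(u)$ turns one of its two factors into a periodic function of $u$, which
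needs no expansion. What remains is a single phase whose second derivative never vanishes.
Replacing $P$ by $P-1$ removes the main term. As a result no cancellation is required of
$f$, and we only have to truncate it.

To our knowledge this majorant has not been used for the problem before. Several other
ideas are borrowed. The use of $L^2$ estimates off an exceptional set goes back to Fefferman
\cite{F} and Christ \cite{C1}. The removal of large values of $f$ by measuring supports is
from \cite{UZ}, as is the counting argument in Case 2 of Lemma \ref{lem:rho}, which also
appears in \cite[Lemma 5.1]{M}. Subtracting an average and using only the size of what is
left is the approach of LaVictoire \cite{L} and Christ \cite{C2}. In particular, Section
\ref{sec:proof} is a streamlined variant of \cite[Proposition 3.1]{L} that allows one more
term in the autocorrelation bound. Finally, Lemma \ref{lem:sum} is a form of van der
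Corput's classical argument for counting lattice points near a convex curve.

Theorem \ref{thm:main} has the usual ergodic consequence. By Calder\'on's transference
principle and the $L^2$ theorem of \cite{BKQW}, ergodic averages along $\lfloor m^c\rfloor$
of an integrable function on a probability space converge almost everywhere when
$1<c<4/3$. For general $h$, the passage from the maximal inequality to pointwise convergence
is the subject of \cite[Section 4]{M}, and we do not repeat it.

Section \ref{sec:h} contains the calculus that we need, and Section \ref{sec:sum} our one
exponential sum estimate. The majorant is studied in Section \ref{sec:K}, and the theorem is
proved in Section \ref{sec:proof}.

\section{Basic properties of $h$ and its inverse}\label{sec:h}

Fix $c\in(1,4/3)$ and $h\in\mathcal F_c$. For large integers $k$ put
\[
 M=M_k=2^k,\qquad N=N_k=h(2M_k).
\]
We omit the index $k$ when only one scale is involved.

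\begin{lem}\label{lem:h}
There is $k_0\in\N$ with $2^{k_0}-1\ge x_0$ such that, for $k\ge k_0$ and $u\in[M-1,2M]$,
\begin{equation}\label{eq:der}
 4\le h'(u)\simeq\frac NM,\qquad h''(u)\simeq\frac N{M^2},\qquad
 -h'''(u)\simeq\frac N{M^3}.
\end{equation}
Moreover, $N_{k+1}\ge2N_k$ for $k\ge k_0$, and
\begin{equation}\label{eq:series}
 \sum_{k\ge k_0}\Big(\frac{M_k}{N_k}+\frac{N_k^{3/2}}{M_k^2}\Big)<\infty .
\end{equation}
\end{lem}

\begin{proof}
Put $b=(c+\vt)(c-1+\vt)+u\vt'$. Differentiating the identity $uh'=(c+\vt)h$ twice gives
\[
 u^2h''=bh,\qquad u^3h'''=\big((c-2+\vt)b+ub'\big)h.
\]
As $u\to\infty$ we have $b\to c(c-1)$ and $ub'=2(c+\vt)u\vt'+u^2\vt''\to0$. Hence, for
$j=1,2,3$, the ratios $u^jh^{(j)}/h$ tend to $c$, $c(c-1)$ and $c(c-1)(c-2)<0$
respectively. Since $\vt\to0$, we also have $h(2u)/h(u)\to2^c>2$ and $h(u)=u^{c+o(1)}$. In
particular $h\simeq N$ on $[M-1,2M]$ and $N=M^{c+o(1)}$. All the claims follow, with
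\eqref{eq:series} using $1<c<4/3$.
\end{proof}

From now on $k\ge k_0$. For $x>0$ define the (possibly empty) interval $J_x$ and the
function $g_x$ on it by
\[
 J_x=\{u\in[M-1,2M]:h(u)+x\le N\},\qquad g_x(u)=\vp(h(u)+x).
\]

\begin{lem}\label{lem:g}
We have $g_x''(u)\simeq x/(MN)$ for $u\in J_x$.
\end{lem}

\begin{proof}
Write $g=g_x(u)$. Then $g\in[M-1,2M]$ and $h(g)-h(u)=x$. By \eqref{eq:der},
$g-u\simeq xM/N$ and $g'=h'(u)/h'(g)\simeq1$. Logarithmic differentiation of the last
identity gives
\[
 \frac{g''}{g'}=h'(u)\big(\omega(u)-\omega(g)\big),\qquad\text{where }\
 \omega=\frac{h''}{(h')^2}.
\]
On $[M-1,2M]$ both terms of $-\omega'=-h'''/(h')^2+2(h'')^2/(h')^3$ are positive and
comparable to $1/(MN)$. Therefore
$g''\simeq\frac NM\cdot\frac1{MN}\cdot\frac{xM}N=\frac{x}{MN}$.
\end{proof}

\section{An estimate for exponential sums}\label{sec:sum}

We use the second derivative test in the following form; see \cite[Theorem 5.9]{T} or
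\cite[Corollary 8.13]{IK}.

\begin{lem}[Van der Corput]\label{lem:vdc}
Let $Y\ge1$ and $\Lambda>0$. If $J$ is an interval of length at most $Y$, and
$F\in\mathcal C^2(J)$ is real with $|F''|\simeq\Lambda$ on $J$, then
\[
 \Big|\sum_{m\in J\cap\Z}e(F(m))\Big|\lesssim Y\Lambda^{1/2}+\Lambda^{-1/2}.
\]
\end{lem}

Let $\delta=2/h'(M-1)$, so that $\delta\le1/2$ and $\delta\simeq M/N$. Define the
$1$-periodic functions
\[
 P(u)=\frac1\delta\max\Big\{1-\frac{\|u\|}{\delta},\,0\Big\},\qquad Q=P-1.
\]
The tent function $P$ has mean one. Thus $\int_0^1|Q|\le2$, and
\begin{equation}\label{eq:Q}
 Q(u)=\sum_{q\ne0}c_q\,e(qu),\qquad
 c_q=\Big(\frac{\sin\pi q\delta}{\pi q\delta}\Big)^2\le\min\{1,(q\delta)^{-2}\}.
\end{equation}

\begin{lem}\label{lem:sum}
If $M\le x\le N$, then for every $v\in\R$ and every interval $J\subseteq J_x$,
\[
 \Big|\sum_{m\in\Z:\ m+v\in J}Q(g_x(m+v))\Big|\lesssim\frac{N^{3/2}}M.
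\]
\end{lem}

\begin{proof}
For $q\neq0$, Lemma \ref{lem:g} lets us apply Lemma \ref{lem:vdc} to $F(m)=qg_x(m+v)$ with
$Y=2M$ and $\Lambda=|q|x/(MN)$. Since $1/N\le\Lambda\le|q|/M$, the sum of $e(F(m))$ is
$O\big((|q|M)^{1/2}+N^{1/2}\big)$. By \eqref{eq:Q}, the sum in the statement is bounded by
a constant times
\[
 \sum_{q\ne0}c_q\big((|q|M)^{1/2}+N^{1/2}\big)
 \lesssim M^{1/2}\delta^{-3/2}+N^{1/2}\delta^{-1}\simeq\frac{N^{3/2}}M.\qedhere
\]
\end{proof}

\section{The majorant and its autocorrelation}\label{sec:K}

Let $I=[h(M-1),N]$. Define two functions on $\R$, both zero outside $I$, by
\[
 K(t)=\frac1NP(\vp(t)),\qquad L(t)=\frac1NQ(\vp(t)),\qquad t\in I.
\]
Thus $K\ge0$ and $K=N^{-1}\one_I+L$. The next lemma says that $K$ consists of bumps of
height about $1/M$ and width about $1$, placed at the points $h(m)$.

\begin{lem}\label{lem:K}
There is a constant $a\ge1$, depending only on $h$, for which the following hold.
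\begin{enumerate}
\item[(i)] $K(t)\gtrsim1/M$ if $|t-h(m)|\le1$ for some integer $m\in[M,2M)$.
\item[(ii)] $K\lesssim1/M$, and $K(t)=0$ unless $|t-h(m)|\le a$ for some integer
$m\in[M-1,2M]$.
\end{enumerate}
In particular, $|\{K\ne0\}|\lesssim M$ and $\|K\|_{L^1}\lesssim1$.
\end{lem}

\begin{proof}
In (i) we have $t\in I$, because $h'\ge4$, and $|\vp(t)-m|\le1/h'(M-1)=\delta/2$. Hence
$K(t)\ge1/(2N\delta)\simeq1/M$. For (ii), note that $K\le1/(N\delta)\simeq1/M$. If
$K(t)\ne0$, then $|\vp(t)-m|<\delta$ for an integer $m\in[M-1,2M]$, and so
$|t-h(m)|\le\delta h'(2M)\lesssim1$.
\end{proof}

\begin{lem}\label{lem:rho}
The autocorrelation $\rho(x)=\int_\R L(t)L(t+x)\,dt$ satisfies
\begin{equation}\label{eq:rho}
 |\rho(x)|\lesssim\frac1M\one_{\{|x|\le4a\}}+\frac1N\one_{\{|x|\le M\}}
 +\frac{N^{1/2}}{M^2}\one_{\{|x|\le N\}},\qquad x\in\R.
\end{equation}
\end{lem}

\begin{proof}
The function $\rho$ is even and vanishes for $|x|>N$, so we may assume $0\le x\le N$.

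\smallskip
\noindent\emph{Case 1: $x\le4a$.} By Lemma \ref{lem:K},
$|\rho(x)|\le\|L\|_{L^\infty}\|L\|_{L^1}\lesssim1/M$.

\smallskip
\noindent\emph{Case 2: $4a<x\le M$.} From $|L|\le K+N^{-1}\one_I$ and Lemma \ref{lem:K} we
get
\[
 |\rho(x)|\lesssim\frac1N+\int_\R K(t)K(t+x)\,dt\lesssim\frac1N+\frac{r}{M^2},
\]
where $r$ is the number of pairs of integers $m,\,m+s\in[M-1,2M]$ with
\[
 |h(m+s)-h(m)-x|\le2a.
\]
For such a pair $h(m+s)-h(m)\simeq x$, so $s$ is a positive integer with $s\simeq xM/N$.
This leaves $O(xM/N)$ values of $s$. For each of them, the function $u\mapsto h(u+s)-h(u)$
has derivative comparable to $sN/M^2\simeq x/M$ on $[M-1,2M-s]$. This leaves
$O(1+M/x)=O(M/x)$ values of $m$. Thus $r\lesssim M^2/N$ and $|\rho(x)|\lesssim1/N$.

\smallskip
\noindent\emph{Case 3: $M<x\le N$.} Substitute $t=h(u)$ and write $u=m+v$ with $m\in\Z$ and
$v\in[0,1)$. Since $Q$ is periodic,
\begin{align*}
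 \rho(x)&=\frac1{N^2}\int_{J_x}Q(u)\,Q(g_x(u))\,h'(u)\,du\\
 &=\frac1{N^2}\int_0^1Q(v)\sum_{m\in\Z:\ m+v\in J_x}Q(g_x(m+v))\,h'(m+v)\,dv.
\end{align*}
The weight $h'$ is positive, increasing and $O(N/M)$. By partial summation and Lemma
\ref{lem:sum}, the inner sum is $O(N^{5/2}/M^2)$. As $\int_0^1|Q|\le2$, we conclude that
$|\rho(x)|\lesssim N^{1/2}/M^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The $\ell^p$ bounds follow by interpolation between \eqref{eq:weak} and the trivial
$\ell^\infty$ bound. To prove \eqref{eq:weak} we may assume $f\ge0$. Let $I_k$, $K_k$, $L_k$
and $\rho_k$ be the objects of Section \ref{sec:K} at scale $k\ge k_0$. For a bounded
function $G$ on $\R$ write
\[
 G*f(t)=\sum_{j\in\Z}G(t-j)f(j),\qquad t\in\R.
\]

\subsection*{Step 1. Passage to the real line}
Let $n\in\Z$ and $t\in[n,n+1)$. The integers $\lfloor h(m)\rfloor$ with $m\ge2^{k_0}$ are
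distinct, because $h'\ge4$ there. If $j=n-\lfloor h(m)\rfloor$, then $|t-j-h(m)|\le1$. Hence
Lemma \ref{lem:K}(i) gives
\begin{equation}\label{eq:block}
 \sum_{M_k\le m<2M_k}f(n-\lfloor h(m)\rfloor)\lesssim M_k\,(K_k*f)(t).
\end{equation}
Given $X$, let $m_X$ be the largest integer $m$ with $\lfloor h(m)\rfloor\le X$. Then
\[
 |\Nh\cap[1,X]|\ge\max\{1,\,m_X-2^{k_0}+1\}\gtrsim m_X.
\]
Summing \eqref{eq:block} over those $k\ge k_0$ for which $M_k\le m_X$, we obtain
\[
 \mathcal M_hf(n)\lesssim\sum_{x_0\le m<2^{k_0}}f(n-\lfloor h(m)\rfloor)
 +\sup_{k\ge k_0}K_k*f(t),\qquad t\in[n,n+1).
\]
The first term on the right has $\ell^1$ norm $O(\|f\|_{\ell^1})$. By homogeneity, it
therefore suffices to prove that
\begin{equation}\label{eq:goal}
 \big|\{t\in\R:\sup_{k\ge k_0}K_k*f(t)>2\}\big|\lesssim\|f\|_{\ell^1}.
\end{equation}

\subsection*{Step 2. Exceptional sets}
Define
\[
 \Omega=\Big\{t\in\R:\sum_{|j-t|\le R}f(j)>R\ \text{ for some }R>0\Big\},\qquad
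 \Omega'=\bigcup_{k\ge k_0}\ \bigcup_{j:\,f(j)>M_k}\big(j+\{K_k\ne0\}\big).
\]
The Hardy--Littlewood maximal inequality for the finite measure $\sum_jf(j)\delta_j$
\cite[Theorem 7.4]{R} gives $|\Omega|\lesssim\|f\|_{\ell^1}$. By Lemma \ref{lem:K},
\[
 |\Omega'|\lesssim\sum_{j\in\Z}\ \sum_{k:\,M_k<f(j)}M_k\le2\|f\|_{\ell^1}.
\]
Let $d(j)$ be the distance from $j$ to $\R\setminus\Omega$. For any $t\notin\Omega$, the
interval of radius $R$ about $j$ lies in the interval of radius $R+|t-j|$ about $t$.
Therefore
\begin{equation}\label{eq:mass}
 \sum_{j':\,|j'-j|\le R}f(j')\le R+d(j),\qquad j\in\Z,\ R>0.
\end{equation}

Now truncate $f$ by setting
\[
 f_k(j)=\begin{cases}
 f(j)&\text{if } f(j)\le M_k\text{ and }d(j)\le N_k,\\
 0&\text{otherwise.}
 \end{cases}
\]
Suppose that $t\notin\Omega\cup\Omega'$ and $K_k(t-j)\ne0$. Then $f(j)\le M_k$ because
$t\notin\Omega'$, and $d(j)\le|t-j|\le N_k$ because $t\notin\Omega$. So $f(j)=f_k(j)$. Using
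$K_k=N_k^{-1}\one_{I_k}+L_k$, and once more that $t\notin\Omega$, we get
\[
 K_k*f(t)=K_k*f_k(t)\le\frac1{N_k}\sum_{|j-t|\le N_k}f(j)+|L_k*f_k(t)|\le1+|L_k*f_k(t)|.
\]
Hence the set in \eqref{eq:goal} is contained in
$\Omega\cup\Omega'\cup\{\sum_k|L_k*f_k|^2>1\}$. By Chebyshev's inequality, it remains to
show that
\begin{equation}\label{eq:L2}
 \sum_{k\ge k_0}\|L_k*f_k\|_{L^2(\R)}^2\lesssim\|f\|_{\ell^1}.
\end{equation}

\subsection*{Step 3. The $L^2$ estimate}
Expand the square and insert \eqref{eq:rho}. For the first term of \eqref{eq:rho} use
$2f_k(j)f_k(j')\le f_k(j)^2+f_k(j')^2$. For the other two use \eqref{eq:mass} with $R=M_k$
and $R=N_k$, recalling that $d(j)\le N_k$ whenever $f_k(j)\ne0$. This gives
\begin{align*}
 \|L_k*f_k\|_{L^2(\R)}^2&=\sum_{j,j'\in\Z}f_k(j)f_k(j')\rho_k(j-j')\\
 &\lesssim\sum_{j\in\Z}f_k(j)\Big(\frac{f(j)}{M_k}+\frac{M_k+d(j)}{N_k}
 +\frac{N_k^{3/2}}{M_k^2}\Big).
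\end{align*}
By the definition of $f_k$, the left side of \eqref{eq:L2} is at most a constant times
\[
 \sum_{j\in\Z}f(j)\bigg(\sum_{k:\,M_k\ge f(j)}\frac{f(j)}{M_k}
 +\sum_{k:\,N_k\ge d(j)}\frac{d(j)}{N_k}
 +\sum_{k\ge k_0}\Big(\frac{M_k}{N_k}+\frac{N_k^{3/2}}{M_k^2}\Big)\bigg).
\]
The first two inner sums are each at most $2$, since $M_k$ and $N_k$ at least double at
every step. The third is finite by \eqref{eq:series}. This proves \eqref{eq:L2}, and with it
Theorem \ref{thm:main}. \qed

\begin{rem}
For $c<6/5$, and so in the whole range of \cite{M}, no exponential sums are needed. In
Case 3 of Lemma \ref{lem:rho}, expand both copies of $Q$ in the integral over $J_x$ by
\eqref{eq:Q}. By Lemma \ref{lem:g}, each phase $q_1u+q_2g_x(u)$ has second derivative
$\gtrsim1/N$ in absolute value. The elementary second derivative bound for oscillatory
integrals \cite[Lemma 4.4]{T}, followed by an integration by parts to handle $h'$, bounds
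each integral by $O(N^{3/2}/M)$. Since $\sum_qc_q\lesssim N/M$, we get
$|\rho(x)|\lesssim N^{3/2}/M^3$. Step 3 then requires $\sum_kN_k^{5/2}/M_k^3<\infty$, which
holds for $c<6/5$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BKQW} M. Boshernitzan, G. Kolesnik, A. Quas, M. Wierdl,
\emph{Ergodic averaging sequences}, J. Anal. Math. \textbf{95} (2005), 63--103.

\bibitem{BM} Z. Buczolich, R. D. Mauldin,
\emph{Divergent square averages}, Ann. of Math. \textbf{171} (2010), 1479--1530.

\bibitem{BCK} W. Burstein, L. Catani, B. Krause,
\emph{Pointwise convergence of random ergodic averages at the $L^1$ endpoint},
arXiv:2610.04106.

\bibitem{C1} M. Christ,
\emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988),
19--42.

\bibitem{C2} M. Christ,
\emph{A weak type $(1,1)$ inequality for maximal averages over certain sparse sequences},
arXiv:1108.5664.

\bibitem{D} L. Daskalakis,
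\emph{Weak-type $(1,1)$ inequality for discrete maximal functions and pointwise ergodic
theorems along thin arithmetic sets}, arXiv:2305.10603.

\bibitem{F} C. Fefferman,
\emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124}
(1970), 9--36.

\bibitem{IK} H. Iwaniec, E. Kowalski,
\emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KS} B. Krause, Y.-C. Sun,
\emph{Quantitative convergence for sparse ergodic averages in $L^1$}, arXiv:2504.12510.

\bibitem{L} P. LaVictoire,
\emph{An $L^1$ ergodic theorem for sparse random subsequences}, Math. Res. Lett.
\textbf{16} (2009), 849--859; arXiv:0812.3175.

\bibitem{M} M. Mirek,
\emph{Weak type $(1,1)$ inequalities for discrete rough maximal functions}, J. Anal. Math.
\textbf{127} (2015), 247--281; arXiv:1305.0575.

\bibitem{R} W. Rudin,
\emph{Real and Complex Analysis}, 3rd ed., McGraw--Hill, 1987.

\bibitem{T} E. C. Titchmarsh,
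\emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem{Tr} B. Trojan,
\emph{Weak type $(1,1)$ estimates for maximal functions along $1$-regular sequences of
integers}, Studia Math. \textbf{261} (2021), 103--108.

\bibitem{UZ} R. Urban, J. Zienkiewicz,
\emph{Weak type $(1,1)$ estimates for a class of discrete rough maximal functions},
Math. Res. Lett. \textbf{14} (2007), 227--237.

\end{thebibliography}

\end{document}
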